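# Exact quark-mass dependence of two-flavor contributions to $D^{*}$-meson fragmentation at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present closed expressions, exact in the heavy-quark mass, for three $\mathcal O(\alpha_s^2)$ contributions to $D^{*\pm}$ production in $e^+e^-$ annihilation. They are the spectrum of heavy quarks from gluon splitting, the light-quark corrections to a massive primary quark, and the heavy-quark corrections to a massless one. For photon exchange, the first two give the complete light-flavor dependence of the next-to-next-to-leading order (NNLO) heavy-quark spectrum. Existing NNLO determinations of the $D^*$ fragmentation functions contain at most the small-mass limits of these terms. We check our results against the renormalization group and an energy sum rule. As an application, we derive the corresponding general-mass corrections to the $D^{*\pm}$ spectra and the bottom-mass correction to the mean charm energy at the $B$ factories.

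## I. Introduction

Fragmentation functions (FFs) connect the partons of a hard collision with the hadrons seen in a detector. For the $D^{*\pm}$ meson they come mainly from single-inclusive annihilation (SIA), measured at the $Z$ pole and near $Q=10.6$ GeV.

At next-to-leading order, KKKS08 [1] fitted both energies with mass corrections, and AKSRV17 [2] added hadron-collider data. The first NNLO determination, SKM18 [3], used massless coefficient functions [4] and LEP data only. It set the gluon and light-quark FFs to zero at the input scale and left mass effects for future work.

The small-mass theory has since been developed further. Bonino, Cacciari and Stagnitto [5] extracted $D^*$ FFs with the two-loop perturbative initial conditions [6,7] and soft-gluon resummation. The NNLO threshold matching was begun by Biello and Bonino [8] and completed by Biello, Generet and Niggetiedt [9]. These calculations drop powers of $m^2/Q^2$. At 10.6 GeV, however, $4m_c^2/Q^2\simeq0.08$ and $4m_b^2/Q^2\simeq0.8$. The data at this energy are also in tension with LEP [5,10], and a better treatment of thresholds is known to reduce the tension [11].

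With full mass dependence, the $\mathcal O(\alpha_s)$ spectrum is known analytically [12], and the $\mathcal O(\alpha_s^2)$ spectrum was computed numerically by Nason and Oleari [13]. Hoang, Jeżabek, Kühn and Teubner obtained the two-flavor terms analytically for *total* rates [14], by the dispersive method that we also use. For massless quarks, the spectra at fixed gluon virtuality were studied by Dasgupta and Webber [15] and by Beneke, Braun and Magnea [16]. The space-like analogue of our third function is due to Buza et al. [17].

In the present work we obtain the energy spectra in closed form, Eqs. (15), (21) and (24). To our knowledge they have not been given before. We provide theoretical input for the determination of FFs and do not perform a new fit.

Section II sets up the framework. Section III treats gluon splitting and Sec. IV the primary quarks. In Sec. V we discuss checks and the size of the mass effects. Section VI applies the results to $D^{*\pm}$ spectra, and Sec. VII concludes.

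## II. QCD framework at NNLO accuracy

We consider a quark $h$ of pole mass $m$ and $n_l$ massless flavors $q$, with $a_s=\alpha_s^{(n_l)}(\mu)/2\pi$ and $g_2=a_s^2C_FT_R$. Momenta are measured in units of $Q$, and the direction of the detected quark is integrated over. For a detected energy $xQ/2$ we define

$$
\begin{gathered}
\rho=\frac{m^2}{Q^2},\qquad y=1-x,\qquad w=y+\rho,\qquad v=\sqrt{1-4\rho},\\
p=\sqrt{x^2-4\rho},\qquad a=\frac{x+p}2,\qquad b=\frac{x-p}2 .
\end{gathered}\tag{1}
$$

Thus $ab=\rho$ and $(1-a)(1-b)=w$.

In the final state $h\bar hq\bar q$, one pair is primary (coupled to the current) and the other comes from a gluon. For photon exchange, the interference between the two assignments is odd under the exchange of either quark with its antiquark, so it integrates to zero. For $x<1$ we can therefore write

$$
\frac{d\sigma_h}{dx}\bigg|_{\rm light}=g_2\Big[\tfrac23n_l\,\sigma_h^0\,\mathcal P+\sum_q\sigma_q^0\,\mathcal H\Big],\qquad
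\frac{d\sigma_q}{dx}\bigg|_{\rm heavy}=\tfrac23g_2\,\sigma_q^0\,\mathcal L .\tag{2}
$$

Here $\sigma_i^0$ are massless Born cross sections. The first expression contains all $\mathcal O(\alpha_s^2)$ terms of the $h$ spectrum that involve light quarks. The second is the effect of $h$ on a primary light quark.

By chiral symmetry, $\mathcal H$ and $\mathcal L$ also hold for the axial current, whereas $\mathcal P$ refers to the vector current. Axial singlet interference terms are not considered.

The two-loop virtual terms are not needed [9,13]. Each event contains exactly one primary quark, so the correction to its spectrum integrates to the correction to the total rate. In normalized spectra, $\mathcal P$ and $\mathcal L$ are therefore replaced by $[\mathcal P]_+/[v(1+2\rho)]$ and $[\mathcal L]_+$.

All three functions follow from the emission of a gluon of virtuality $\lambda$. Let $y_i=1-x_i$, where $x_{1,2}$ are the energy fractions of the primary pair. The tree-level trace gives $d\sigma=\sigma^0a_sC_F\,W\,dy_1dy_2$ with

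$$
\begin{aligned}
W={}&\frac{y_1^2+y_2^2+2(1+\lambda)^2-8\rho^2-2(1+\lambda+2\rho)(y_1+y_2)}{y_1y_2}\\
&-(1+2\rho)(\lambda+2\rho)\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big),
\end{aligned}\tag{3}
$$

where $\rho=0$ for a massless primary pair.

A gluon of polarization $\epsilon$ converts into a pair of squared mass $\rho'$ per quark with the weight

$$
a_sT_R\,\frac{d\lambda}{\lambda}\,\frac{\beta\,d\Omega}{4\pi}\,\big(1-\beta^2|\boldsymbol\epsilon\cdot\mathbf n|^2\big),\qquad \beta=\sqrt{1-4\rho'/\lambda},\tag{4}
$$

where $\mathbf n$ is the quark direction in the gluon rest frame. The angular integral of Eq. (4) is $\frac23a_sT_R\,R\,d\lambda/\lambda$, with $R=\beta(1+2\rho'/\lambda)$. The loop is subtracted at zero momentum, so it does not correct the emission of real gluons.

## III. Heavy quarks from gluon splitting

### A. Phase space and integrand

Here the primary pair is massless and $\rho'=\rho$. We write the gluon light-cone momenta along its direction as $te^{\pm\eta}$, so that $\lambda=t^2$, and abbreviate

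$$
c=\cosh\eta,\quad s=\sinh\eta,\quad N=1+t^2,\quad S=N-2tc,\quad f=\frac{\eta c-s}{s^2}.
$$

$S$ is the squared mass of the primary pair. With $y_{1,2}=t(c\pm s\cos\vartheta)$, the measure is $dy_1dy_2=2t^2s^2\,d\eta\,d\cos\vartheta$.

By current conservation, the longitudinal polarization vector of the gluon may be replaced by the total momentum divided by $s$. The corresponding part of $W$ is

$$
W_L=\frac{S}{2s^2}\Big(\frac{x_1^2}{y_1^2}+\frac{x_2^2}{y_2^2}-\frac{2S}{y_1y_2}\Big).
$$

Integrating $W_L$ and $W-W_L$ with $ts\,d\cos\vartheta$ gives

$$
G_L=\frac{2SN}{t}\Big(\frac\eta c-f\Big),\qquad G_T=\frac{2SN}{t}\Big(\frac\eta c+f\Big)+8ts^2f .\tag{5}
$$

The energy of the heavy quark fixes its polar angle in the gluon frame, $\beta\cos\theta=(x-tc)/(ts)$. Equation (4) then yields

$$
\mathcal H=2\int d\eta\,\frac{dt}{t}\,I,\qquad I=G_T\big(1-\tfrac12\beta^2\sin^2\theta\big)+G_L\big(1-\beta^2\cos^2\theta\big).\tag{6}
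$$

The conditions $|\cos\theta|\le1$ and $S\ge0$ give the region

$$
xc-ps<t<\min(xc+ps,\;e^{-\eta}).
$$

This is a curved triangle with corners at $\eta=0$, $\eta_a$ and $\eta_b$, where

$$
\eta_a=\tfrac12\ln\frac{1-a}{b},\qquad \eta_b=\tfrac12\ln\frac{1-b}{a}.
$$

### B. Reduction to the boundary

Let $u=1+2\rho/t^2$, $z=1+x^2/t^2$ and $B=(3f-\eta/c)/s^2$. Then

$$
I=uG_T+(z-2xc/t)\,(SNB/t+4tf).
$$

With a prime denoting $d/d\eta$, direct differentiation shows that

$$
\begin{gathered}
f=-(\eta/s)',\qquad cf=\eta-(\eta c/s)',\qquad s^2f=(\eta s-2c)',\\
B=\frac\eta c+\Big(\frac{2\eta-cf}{s}\Big)',\qquad cB=-\Big(\frac fs\Big)',\qquad c^2B=-\Big(\frac{\eta+cf}{s}\Big)'.
\end{gathered}
$$

Setting $\kappa=x^2+4\rho$ and $\omega=1+x+2\rho$, these identities give $I=t\,\partial_tK+\partial_\eta J$ with

$$
K=\frac\eta c\Big[t^3+(6+\kappa)t-\frac{3+2\kappa}{t}-\frac{\kappa}{3t^3}\Big]-8\eta\Big[\frac{t^2}2+\omega\ln t-\frac{\rho}{t^2}\Big],\tag{7}
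$$

$$
\begin{aligned}
J={}&\frac{fN}{s}\Big[\Big(2-\frac{cN}{t}\Big)z+\frac{2xS}{t^2}\Big]-16tuc\\
&+\frac\eta s\Big[\frac{2N^2(z-u)}{t}+4Ncu-\frac{4xN}{t}-4tz+8xc+8tus^2\Big].
\end{aligned}\tag{8}
$$

$K$ is odd in $\eta$ and $J$ is even. The side $t=xc+ps$ can thus be reflected onto the continuation of the side $t=xc-ps$ to negative $\eta$. Green's theorem gives

$$
\frac{\mathcal H}{2}=\int_{\eta_b}^{\eta_a}(K+J)\Big|_{t=e^{-\eta}}d\eta+\int_{-\eta_b}^{\eta_a}(\tau J-K)\Big|_{t=xc-ps}d\eta ,\tag{9}
$$

where $\tau=t'/t$ along the second curve.

On the first curve $N=2tc$, and the integrand is

$$
\begin{aligned}
K+J={}&8\omega\eta^2+\eta\Big[8-\frac{8\kappa}3-8\lambda+\frac{4\kappa+24\rho}{3\lambda}-\frac83(3+\kappa)\tanh\eta\Big]\\
&-6(1+\lambda)+(2x^2-16\rho)\Big(1+\frac1\lambda\Big).
\end{aligned}\tag{10}
$$

On the second curve $t=2\sqrt\rho\,\cosh(\eta-\frac12\ln\frac ab)$, so that

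$$
\tau^2=1-\frac{4\rho}{\lambda},\qquad 4\rho c=t(x+p\tau),\qquad 4\rho s=t(p+x\tau),\qquad \frac1{ct}=\frac{\tanh\eta-\tau}{p}.
$$

All poles at $s=0$ cancel there, leaving

$$
\begin{aligned}
J={}&\eta\Big[\frac{N^2(p-x\tau)}{\lambda}+4N\tau+\Big(\frac{2\lambda}{\rho}+8\Big)(p+x\tau)\Big]\\
&+\frac{N^2(x-p\tau)+8\rho N}{\lambda}-\Big(\frac{4\lambda}{\rho}+8\Big)(x+p\tau).
\end{aligned}\tag{11}
$$

Using $\lambda'=2\lambda\tau$ and $\tau'=4\rho/\lambda$, we find

$$
\tau J-K=\eta\Big[8\omega\ln t+\Big(k_1+8+\frac{8\kappa}{3}\Big)\tanh\eta+k_2\tau+4-4x-8\rho x\Big]+(\eta V+U)',\tag{12}
$$

where

$$
\begin{aligned}
k_1&=\frac{(1-p)^3\,[3p^2(3+p)-\kappa(1+3p)]}{3p^3},\qquad k_2=10p-\frac{3+2\kappa}{p}+\frac{\kappa}{3p^3},\\
V&=4ts+\lambda[p+(4-x)\tau]+\frac{x\tau-p+4\rho/p}{3\lambda}+\tau\Big[\frac{2x}{3p^2}-6(1+x)\Big],\\
U&=-10tc+\lambda(x-2-p\tau)+\frac{p\tau-x-12\rho}{3\lambda}+\tau\Big(10p-\frac1{3p}\Big)\\
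&\quad+\Big(6+8\rho-\frac{2x}{3p^2}\Big)\ln t-4p\eta .
\end{aligned}\tag{13}
$$

### C. Result

The remaining integrals need only the functions

$$
\begin{aligned}
A_1(\theta)&=\frac{\theta^2}2+\frac12{\rm Li}_2(-e^{-2\theta})+\frac{\pi^2}{24},\\
A_2(\theta)&=\frac{\theta^3}6-\frac14{\rm Li}_3(-e^{-2\theta})+\frac{\pi^2\theta}{24},
\end{aligned}\tag{14}
$$

which obey $A_2'=A_1$ and $A_1'=\ln(2\cosh\theta)$.

At the upper limit of Eq. (9), $\lambda=b/(1-a)$ and $\tau=1-2a$. The lower limits give the same expression with $a\leftrightarrow b$, that is, $p\to-p$. With $\theta_a=\frac12\ln[(1-a)/a]$, we obtain for $2\sqrt\rho<x<1$

$$
\boxed{\begin{aligned}
\mathcal H={}&2\,[\Psi(a,b)-\Psi(b,a)],\\
\Psi(a,b)={}&8\omega\Big[\frac{\eta_a^3}{3}+\frac{\eta_a^2}{4}\ln\rho+\eta_aA_1(\theta_a)-A_2(\theta_a)\Big]\\
&+k_1\big[\eta_a\ln(2\cosh\eta_a)-A_1(\eta_a)\big]-k_2\Big[\eta_a^2+\frac{\eta_a}{2}\ln\rho+A_1(\theta_a)\Big]\\
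&+k_3\eta_a^2+k_4\eta_a+\frac{y(13p^2-1)}{3p},
\end{aligned}}\tag{15}
$$

with

$$
\begin{aligned}
k_3&=6-2x-4\rho x-\tfrac43\kappa,\\
k_4&=-\frac{44}3+6x-x^2+\frac{13p^2}{3}+\frac{5p(1+2x)}3-\frac{x^2}{3p}+\frac{2x(2-x)}{3p^2}.
\end{aligned}
$$

Rational terms even in $p$ cancel in the difference and have been dropped from $\Psi$.

## IV. The calculation of the primary-quark spectra

We now set $y_1=y$ and integrate Eq. (3) over $y_2$ between

$$
Y_\pm=\frac{y(x-2\rho)+\lambda(2-x)\pm p\Lambda}{2w},\qquad \Lambda=\sqrt{(y-\lambda)^2-4\rho\lambda},
$$

for $\lambda<\lambda_{\max}=(\sqrt w-\sqrt\rho)^2$. Let $X=\ln(Y_+/Y_-)$ and $Z=1/Y_+-1/Y_-$. The result is

$$
\begin{aligned}
F(\lambda)={}&\Big[P_0+\frac{2(1+x)\lambda+2\lambda^2}{y}\Big]X+(1+2\rho)(\lambda+2\rho)Z\\
&+\frac{p\Lambda}{w}\Big[\frac{Y_++Y_-}{2y}-\frac{2(1+2\rho)w+\lambda(1+2\rho+2y)}{y^2}\Big],
\end{aligned}\tag{16}
$$

where $P_0=y-2(1+2\rho)+2(1-4\rho^2)/y$. For any two masses, a secondary flavor contributes $\frac23g_2\sigma^0\int RF\,d\lambda/\lambda$ to the primary spectrum. The functions $\mathcal P$ and $\mathcal L$ are the two limits of this integral.

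### A. Light-quark corrections to a massive quark

Define the finite part

$$
\langle\phi\rangle=\lim_{\varepsilon\to0}\Big[\int_\varepsilon^{\lambda_{\max}}\frac{d\lambda}{\lambda}\,\phi(\lambda)+\phi(0)\ln\varepsilon\Big].
$$

For $\rho'\to0$, the dispersion integral tends to $\langle F\rangle-F(0)(\ln\rho'+\frac53)$. Including the light flavor in the $\overline{\rm MS}$ coupling removes the mass logarithm, so that

$$
\mathcal P=\langle F\rangle+F(0)\Big(\ln\frac{Q^2}{\mu^2}-\frac53\Big).\tag{17}
$$

Both branches $Y_\pm$ are covered by the rational parametrization

$$
Y=1-n-\frac\rho n,\qquad \lambda=(1-a-n)\Big(1-b-\frac\rho n\Big).\tag{18}
$$

As $n$ runs from $n_0=\rho/(1-b)$ to $n_1=1-a$, $\lambda$ first rises along $Y_-$ and then falls along $Y_+$. Hence

$$
\int\frac{d\lambda}{\lambda}\,[\phi(Y_+)-\phi(Y_-)]=-\int\phi(Y)\,d\ln\lambda .
$$

The only singular points are $0$, $n_0$, $n_1$ and $n_\pm=(1\pm v)/2$. We introduce

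$$
\ell=\ln\frac{a(1-b)}{b(1-a)},\qquad \varphi=\ln\frac w\rho,\qquad j=\frac{1+v}{1-v}.
$$

Partial fractions, after an integration by parts for the terms containing $X$, give

$$
\begin{aligned}
\langle\Lambda\rangle&=y\ln(y^2/w)-\rho\varphi-y,\\
\langle\lambda\Lambda\rangle&=\tfrac12y(y+2\rho)-w\rho\varphi,\\
\langle\lambda X\rangle&=(2\rho-\tfrac x2)\ell+pv\ln j-\tfrac12p\varphi,\\
\langle\lambda^2X\rangle&=(2\rho-\tfrac x2)\langle\lambda X\rangle+\tfrac12\big[py-\rho y^2\ell-(2-x)p\rho\varphi\big],\\
\langle\lambda Z\rangle&=-(1-\tfrac x2)\ell+\tfrac pv\ln j-\tfrac12p\varphi,\\
\rho y\,\langle Z\rangle&=(\tfrac x2-\rho)\ell+\tfrac pv(1-2\rho)\ln j-p\ln(y^2/\rho)+\tfrac12p\varphi .
\end{aligned}\tag{19}
$$

The last integral is $\langle X\rangle=\int\ln\lambda\;d\ln Y$. For each pole $n_*$ of $d\ln Y$ we use

$$
\int_{n_0}^{n_1}\frac{\ln[(n_1-n)(n-n_0)]}{n-n_*}\,dn=2\ln(n_1-n_0)\ln r+2{\rm Li}_2(1-r)+\tfrac12\ln^2r ,
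$$

with $r=(n_1-n_*)/(n_0-n_*)$. This ratio equals $j^{\mp1}(1-b)/b$ for $n_*=n_\pm$, and $w/\rho$ for $n_*=0$.

The term $-\ln n$ in $\ln\lambda$ gives boundary logarithms and $\int\ln Y\,dn/n$. This last integral is symmetric under $a\leftrightarrow b$, as the substitution $n\to\rho/n$ shows. Since $\langle X\rangle$ is antisymmetric by definition, we may keep only antisymmetric terms. This gives $\langle X\rangle=\ell\ln(y^2/\rho)+\mathcal D$, with

$$
\mathcal D=\sum_\pm\Big[{\rm Li}_2\Big(1-j^{\pm1}\frac{1-b}{b}\Big)-{\rm Li}_2\Big(1-j^{\pm1}\frac{1-a}{a}\Big)\Big].\tag{20}
$$

Collecting terms, we obtain

$$
\boxed{\begin{aligned}
\mathcal P={}&\Big[P_0\ell+\frac{py(x-2\rho)}{2w^2}-\frac{4p(1+2\rho)}{y}\Big]\Big(\ln\frac{y^2Q^2}{\rho\mu^2}-\frac53\Big)+P_0\mathcal D\\
&+\frac\ell y\Big[-1+\frac{3x}2-x^2-\rho(1-7x+2x^2)+4\rho^2\Big]\\
&+\frac{p\ln j}{vy}\big[5-2\rho-6\rho x-24\rho^2\big]\\
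&+p\varphi\Big[\frac{3\rho(1+2\rho)}{y^2}+\frac{1+5\rho}{y}+\frac12-2\rho\Big]\\
&+p\Big[\frac{1+2\rho}{y}+\frac34+\frac1{4w}+\frac{3\rho(1-\rho)}{4w^2}\Big].
\end{aligned}}\tag{21}
$$

The first bracket is $F(0)$, the $\mathcal O(\alpha_s)$ massive spectrum.

### B. Heavy-quark corrections to a massless quark

For a massless primary quark, Eq. (16) becomes the massive-gluon spectrum of Ref. [15],

$$
\begin{aligned}
F={}&\frac{1+x^2+2(1+x)\lambda+2\lambda^2}{y}\ln\frac{y(x+\lambda)}{\lambda}\\
&-\frac{x(2+x)}{2y}-\frac{x}{x+\lambda}+\frac{x^2\lambda}{y^2}+\frac{x(4-3x)\lambda^2}{2y^3},
\end{aligned}\tag{22}
$$

and $\mathcal L=\int_{4\rho}^yRF\,d\lambda/\lambda$ with $\rho'=\rho$.

Let $\xi=(1-\beta)/(1+\beta)$ and $\beta_x=\sqrt{1+4\rho/x}$. The primitives that vanish at $\lambda=4\rho$ are

$$
\begin{aligned}
\int R\,\frac{d\lambda}\lambda&=\frac{\beta^3}3-2\beta-\ln\xi, &\int R\,d\lambda&=\lambda\beta^3,\\
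\int R\lambda\,d\lambda&=\beta\lambda\Big(\frac\lambda2+\rho\Big)+6\rho^2\ln\xi, &\int\frac{\beta\,d\lambda}{x+\lambda}&=-\ln\xi-\beta_x\ln\frac{\beta_x+\beta}{\beta_x-\beta}.
\end{aligned}
$$

We integrate the logarithm in Eq. (22) by parts. No boundary term appears, because it vanishes at $\lambda=y$. The only non-elementary integral left is $\mathcal K=-\int\ln\xi\;d\ln[\lambda/(x+\lambda)]$.

With $\xi_x=(\beta_x-1)/(\beta_x+1)$, the argument of the second logarithm factorizes,

$$
\frac{\lambda}{x+\lambda}=\frac{(1+\xi)^2}{(1+\xi\xi_x)(1+\xi/\xi_x)},
$$

and therefore

$$
\mathcal K=-\ln\xi\ln y+{\rm Li}_2(-\xi\xi_x)+{\rm Li}_2(-\xi/\xi_x)-2{\rm Li}_2(-\xi)+\tfrac12\ln^2\xi_x .\tag{23}
$$

In Eqs. (23) and (24), $\beta$ and $\xi$ are evaluated at $\lambda=y$. For $x<1-4\rho$ we find

$$
\boxed{\begin{aligned}
y\mathcal L={}&(1+x^2-12\rho^2)\,\mathcal K-\Big[x+\frac{x^2}2-\frac{3\rho^2x(4-3x)}{y^2}\Big]\ln\xi\\
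&-\Big[\frac83(1+x^2)+x+\rho\Big(10+\frac{26x}3-\frac{10}{3x}\Big)\Big]\beta_x\ln\frac{\beta_x+\beta}{\beta_x-\beta}\\
&+\beta\Big[\frac{43}9+2x+\frac{115x^2}{36}+\frac\rho{18}\Big(395+311x-\frac{120}x+\frac5y\Big)\Big],
\end{aligned}}\tag{24}
$$

and $\mathcal L=0$ otherwise.

## V. Discussion of the results

### A. Small-mass limit and comparison with other calculations

Let $L=-\ln\rho$, $l=\ln x$, $\bar l=\ln y$ and $\mu=Q$. For $\rho\to0$ at fixed $x$, Eqs. (15), (21) and (24) reduce to

$$
\begin{aligned}
\tfrac12\mathcal H^{\rm as}={}&(1+x)\big[L^2l+L\big(3l^2-2{\rm Li}_2(x)+2\zeta_2\big)+2l^3-l\bar l^2-2(l+\bar l){\rm Li}_2(x)\\
&\qquad\qquad-2{\rm Li}_3(x)-2{\rm Li}_3(y)+2\zeta_3+2\zeta_2(\bar l+2l)\big]\\
&+\Big(\frac2{3x}+\frac{y}2-\frac{2x^2}3\Big)(L+l+\bar l)^2+\Big(\frac4{3x}-4x\Big)\big[Ll-{\rm Li}_2(x)\big]\\
&+\Big(\frac2x-\frac12-\frac{7x}2+\frac{2x^2}3\Big)l^2-\frac{4(1+x)^3}{3x}\big[l\ln(1+x)+{\rm Li}_2(-x)\big]\\
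&+\Big(\frac2{3x}-\frac{23}3+\frac{11x}3+\frac{10x^2}3\Big)(L+\bar l)+\Big(\frac4{3x}-\frac{46}3+6x+\frac{10x^2}3\Big)l\\
&-8x\zeta_2+\frac{2y(13x^2-1)}{3x},
\end{aligned}\tag{25}
$$

$$
\begin{aligned}
y\mathcal P^{\rm as}={}&(1+x^2)\Big[-\tfrac12L^2+L\big(2\bar l-l-\tfrac23\big)+3l\bar l-\tfrac32\bar l^2+{\rm Li}_2(y)-\zeta_2\Big]-2y^2L\\
&-\big(\tfrac{16}3-3x+\tfrac{16}3x^2\big)l+\big(\tfrac83-8x+\tfrac{19}6x^2\big)\bar l+\tfrac{26}3x-\tfrac{19}{12}x^2,
\end{aligned}\tag{26}
$$

$$
\begin{aligned}
y\mathcal L^{\rm as}={}&(1+x^2)\Big[\tfrac12L^2+L(l+\bar l)+\tfrac12l^2+\tfrac12\bar l^2-{\rm Li}_2(x)\Big]\\
&-\big(\tfrac83+\tfrac{13}6x^2\big)(L+\bar l)-\big(\tfrac83+x+\tfrac83x^2\big)l+\tfrac{43}9+2x+\tfrac{115}{36}x^2 .
\end{aligned}\tag{27}
$$

By collinear factorization, these limits are the parts retained in Refs. [5–9]. Their logarithms are predicted by the renormalization group:

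$$
\begin{aligned}
\mathcal H^{\rm as}:&\quad L^2\,p_g\otimes p_h+2L\,(p_{\rm ps}+c_g\otimes p_h),\\
\mathcal P^{\rm as}:&\quad-\tfrac12L^2p_q+L\,(p_f-d),\\
\mathcal L^{\rm as}:&\quad\tfrac12L^2p_q+L\,(p_f+c_q).
\end{aligned}\tag{28}
$$

The kernels, coefficient functions and initial condition [6,12,18], with color factors removed, are

$$
\begin{gathered}
p_q=\frac{1+x^2}{y},\qquad p_g=\frac{1+y^2}{x},\qquad p_h=x^2+y^2,\qquad p_f=-p_q\big(l+\tfrac53\big)-2y,\\
p_{\rm ps}=(1+x)l^2-\big(5+9x+\tfrac83x^2\big)l-\frac{20}{9x}-8+4x+\tfrac{56}9x^2,\\
c_q=p_q(2l+\bar l)-\frac3{2y}+\frac{3y}2+1,\qquad c_g=p_g(2l+\bar l),\qquad d=-p_q(1+2\bar l).
\end{gathered}
$$

Equations (25)–(27) agree with Eq. (28) for all $x<1$. We have not compared the $L$-independent terms point by point with Refs. [7–9]. For $\mathcal H$ and $\mathcal L$ they are tested by the following sum rule.

### B. Energy sum rule

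A secondary quark carries on average half of the gluon energy $y_1+y_2$. Therefore

$$
\frac32\int x\,\mathcal H\,dx=\int y\,\mathcal L\,dx=\int_{4\rho}^1\frac{d\lambda}{\lambda}\,R\,T(\lambda),\tag{29}
$$

where, from Eq. (5),

$$
\begin{aligned}
T&=\int_0^{-\ln t}2t^2sc\,(G_T+G_L)\,d\eta\\
&=-\tfrac23(1+\lambda)(2+7\lambda+2\lambda^2)\ln\lambda-\tfrac19(1-\lambda)(35+62\lambda+35\lambda^2).
\end{aligned}
$$

For small $\rho$, the last integral in Eq. (29) is

$$
\frac23L^2-\frac{55}9L+\frac{488}{27}-\frac43\zeta_2+\mathcal O(\rho L).\tag{30}
$$

Integrating Eqs. (25) and (27) over $x$ reproduces Eq. (30), including the constant. This check does not use the reductions of Secs. III B and IV B.

### C. Importance of mass effects at NNLO

For gluon splitting at small $x$, the expansion parameter is $\rho/x^2$. Take $x,\rho\to0$ in Eq. (15) at fixed quark velocity $\beta_h=p/x=\tanh\eta_h$. All orders in $\rho/x^2$ then sum to

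$$
x\mathcal H\to\frac43\Big[\frac{(5\beta_h^2-1)\,\eta_h^2}{\beta_h^3}+\frac{2\eta_h}{\beta_h^2}-\frac1{\beta_h}\Big].\tag{31}
$$

This vanishes as $20\beta_h/3$ at threshold, where the massless expression gives 3.08. The threshold lies at $x=0.28$ for charm at 10.6 GeV, and at $x=0.10$ for bottom at the $Z$ pole.

Table I compares the exact and asymptotic functions at a representative $B$-factory point.

**Table I.** Values at $x=0.45$ and $\mu=Q$. The two values of $\rho$ correspond to $m_c\simeq1.5$ GeV and $m_b\simeq4.75$ GeV at $Q=10.6$ GeV.

| Function | $\rho$ | Exact | Small-mass limit |
|---|---|---|---|
| $\mathcal H$ | 0.02 | 1.02 | 1.32 |
| $\mathcal P$ | 0.02 | −13.86 | −16.17 |
| $\mathcal L$ | 0.2 | 0 | 8.98 |

## VI. Energy spectrum of inclusive $D^{*\pm}$ mesons

Let $F_i$ be the $D^{*+}+D^{*-}$ spectrum per event of primary flavor $i$. We start from the NNLO perturbative-fragmentation result [5,9], supplemented by the $\mathcal O(\alpha_s)$ mass corrections [12] written in terms of $\alpha_s^{(3)}(Q)$.

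Following the additive matching of Ref. [13], we add each exact function and subtract its limit. For primary charm and light flavors this gives

$$
\begin{aligned}
\delta F_c&=\tfrac43g_2\,[\Delta]_+\otimes D_c,\\
\Delta&=3\Big[\frac{\mathcal P}{v(1+2\rho)}-\mathcal P^{\rm as}\Big]_{\rho_c}+\big[\mathcal L-\mathcal L^{\rm as}\big]_{\rho_b},\\
\delta F_q&=2g_2\sum_{h=c,b}\big[\mathcal H-\mathcal H^{\rm as}\big]_{\rho_h}\otimes D_h .
\end{aligned}\tag{32}
$$

The exact functions are set to zero outside their physical ranges, and $D_h$ is the nonperturbative $h\to D^{*\pm}$ function. At finite $Q$, the convolution with $D_h$ is the usual hadronization model and is not derived here. The bottom correction to $F_c$ treats the charm quark as massless; Eq. (16) can be used to restore $m_c$.

Equation (32) introduces no new parameter. For fixed charm data, it changes the $k$th moment of the extracted function by

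$$
\frac{\delta D_c(k)}{D_c(k)}=\frac23g_2\int_0^1(1-x^{k-1})\,\Delta\,dx+\mathcal O(\alpha_s^3).\tag{33}
$$

As an application, consider the bottom term for $k=2$ at $\rho_b=0.2$. For $\lambda\ge0.8$ we have $T<5\times10^{-5}$ and $R\le1$, so the exact integral (29) is below $2\times10^{-5}$. Its five-flavor massless counterpart, Eq. (30), equals 7.77.

With $\alpha_s=0.18$, the exact bottom mass thus raises the predicted mean charm energy at 10.6 GeV by

$$
\tfrac23g_2\times7.77\simeq0.28\%.
$$

At the $Z$ pole the same correction is suppressed by $m_b^2/M_Z^2$, so the predicted LEP to $B$-factory ratio falls by nearly this amount. The shift is in the direction of the data, but it is much smaller than the discrepancy of a few percent found in Ref. [10]. Bottom-mass power corrections at fixed order $\alpha_s^2$ therefore do not explain that discrepancy.

## VII. Summary and conclusions

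We have calculated three NNLO contributions to $D^{*\pm}$ production in SIA with their exact dependence on the heavy-quark mass. Equations (15) and (21) give the complete light-flavor dependence of the $\mathcal O(\alpha_s^2)$ heavy-quark spectrum for photon exchange. Equation (24) gives the effect of a massive flavor on a massless primary quark. The results hold from threshold to asymptotic energies and contain only classical polylogarithms. Through Eqs. (32) and (33), they add these power corrections to an NNLO determination of the $D^*$ FFs.

This is not yet a complete massive NNLO analysis. We have not calculated the $C_F^2$, $C_FC_A$ and same-flavor terms for a massive primary quark, or the spectrum of secondary quarks emitted from a massive primary pair. Hadron-mass effects are also left out. These contributions, and a new fit that includes the $B$-factory data, remain for future work.
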